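\documentclass[a4paper,11pt,twoside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\iso}{\cong}
\newcommand{\niso}{\ncong}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dual}{^{\vee}}
\newcommand{\comp}{\circ}
\newcommand{\mor}[1]{\xrightarrow{#1}}
\newcommand{\K}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\so}{\mathcal{O}}
\newcommand{\sod}{\mathcal{O}_{\Delta}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Coh}{\cat{Coh}}
\newcommand{\FM}[1]{\Phi_{#1}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\rd}{\mathbf{R}}
\newcommand{\kc}{\mathcal{C}}
\newcommand{\ke}{\mathcal{E}}
\newcommand{\kt}{\mathcal{T}}

\begin{document}

\title[Non-uniqueness of kernels: a short proof]{A short proof of the non-uniqueness of Fourier--Mukai kernels}
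\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Derived categories, Fourier--Mukai functors, elliptic curves}

\subjclass[2020]{14F08, 14H52, 18G80}

\begin{abstract}
We give a short proof of the theorem of Canonaco and Stellari that, on every elliptic curve over an algebraically closed field, some Fourier--Mukai functor has two non-isomorphic kernels. Their inductive construction of an isomorphism of functors is replaced by a factorization coming from Serre duality. The classification of vector bundles is not needed.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

The usual way to describe a functor between derived categories of coherent sheaves is to give its \emph{kernel}. If $X_1$ and $X_2$ are smooth projective varieties and $p_1$, $p_2$ are the projections of $X_1\times X_2$, the \emph{Fourier--Mukai functor} with kernel $\ke\in\Db(X_1\times X_2)$ is
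\[
\FM{\ke}:=\rd(p_2)_*(\ke\otimes p_1^*(-))\colon\Db(X_1)\longrightarrow\Db(X_2).
\]
Not all exact functors arise in this way \cite{RVN}. For those which do, one would like to know whether the functor remembers its kernel.

It does if it is fully faithful, by a theorem of Orlov \cite{Or}, and also under the weaker vanishing conditions of \cite{CS1} and \cite{G}. In general it does not, by the following result of Canonaco and Stellari \cite[Thm.\ 1.1]{CS}, which we prove in Section \ref{sect:nonuniq}.

\begin{thm}\label{thm:main}
Let $X$ be an elliptic curve over an algebraically closed field. Then there are non-isomorphic objects $\ke$ and $\ke_0$ of $\Db(X\times X)$ such that $\FM{\ke}$ and $\FM{\ke_0}$ are isomorphic as exact functors.
\end{thm}

The only earlier proof known to us is the one in \cite{CS}. There $\ke_0=\sod\oplus\sod[1]$, and $\ke$ is the cone of a nonzero morphism $\sod[-1]\to\sod[1]$, which had been considered by C\u{a}ld\u{a}raru \cite[Example 6.5]{C}. Using Atiyah's classification of indecomposable bundles, the problem is reduced to the subcategories generated by one stable sheaf. These are identified with a derived category of $\K[x]$-modules by a theorem of Keller, Yang and Zhou \cite{KYZ}. The isomorphism is then built on the modules $\K[x]/(x^n)$ by induction on $n$, through a sequence of auxiliary functors.

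\medskip

We keep from \cite{CS} the two kernels and the idea of treating one stable sheaf at a time. The new point, explained in Section \ref{sect:prel}, is that the two functors are isomorphic \emph{on the orthogonal of any nonzero sheaf}. There the isomorphism is obtained from morphisms of kernels, so its naturality needs no verification. Hence all we have to know about the subcategory generated by a stable sheaf is that some nonzero sheaf is orthogonal to it. The description of its objects and morphisms, the theorem of \cite{KYZ} and the induction all disappear. What remains of Atiyah's theory is the elementary Lemma \ref{lem:stable}, which is proved below.

\medskip

\noindent{\bf Notation.} Throughout, $X$ is an elliptic curve over an algebraically closed field $\K$ of any characteristic, and $\sod$ is the structure sheaf of the diagonal in $X\times X$. We identify $\FM{\sod}$ with the identity functor. Sheaves are coherent, and tensor products and duals are derived. As the canonical bundles of $X$ and $X\times X$ are trivial, Serre duality \cite[Thm.\ 3.12]{H} gives isomorphisms
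\[
\Hom(A,B)\iso\Hom(B,A[d])\dual,
\]
natural in $A$ and $B$, with $d=1$ in $\Db(X)$ and $d=2$ in $\Db(X\times X)$. As on any smooth projective curve, $\Ext^n(F,G)=0$ for all sheaves $F,G$ on $X$ and $n\ne0,1$, and every object of $\Db(X)$ is a finite direct sum of shifts of indecomposable sheaves (see \cite[Cor.\ 3.15]{H}).

\section{The kernel $\ke$ and its functor}\label{sect:prel}

In this section we define the two kernels, check that they are not isomorphic, and compare their functors on orthogonal subcategories.

\subsection{The two kernels}

We have $\Hom(\sod,\sod)=\K$, so $\Hom(\sod,\sod[2])\iso\K$ by Serre duality. Choose a nonzero element $\alpha$ of the latter space, complete it to a distinguished triangle
\begin{equation}\label{eqn:tria}
\sod[1]\mor{i}\ke\mor{q}\sod\mor{\alpha}\sod[2],
\end{equation}
and put $\ke_0:=\sod\oplus\sod[1]$.

\begin{lem}\label{lem:niso}
The objects $\ke$ and $\ke_0$ are not isomorphic.
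\end{lem}

\begin{proof}
In the exact sequence
\[
\Hom(\sod,\sod[1])\to\Hom(\sod,\ke)\to\Hom(\sod,\sod)\mor{\alpha\comp(-)}\Hom(\sod,\sod[2])
\]
the last map is injective, so the first one is surjective. Therefore
\[
\dim\Hom(\sod,\ke)\le\dim\Hom(\sod,\sod[1])<\dim\Hom(\sod,\ke_0).\qedhere
\]
\end{proof}

\subsection{Orthogonal subcategories}

For each $A\in\Db(X)$, the triangle \eqref{eqn:tria} induces a distinguished triangle
\begin{equation}\label{eqn:triaA}
A[1]\mor{\FM{i}(A)}\FM{\ke}(A)\mor{\FM{q}(A)}A\longrightarrow A[2].
\end{equation}
By a \emph{splitting} on a full subcategory $\cat{C}$ of $\Db(X)$ we mean a family of morphisms $\sigma(A)\colon A\to\FM{\ke}(A)$, natural in $A\in\cat{C}$, such that $\FM{q}(A)\comp\sigma(A)=\id_A$. For a sheaf $W$ on $X$, let $W^\perp$ be the full subcategory of the objects $A\in\Db(X)$ with $\rd\Hom(W,A)=0$.

The next proof uses the standard argument by which Serre duality produces Auslander--Reiten triangles (see \cite[Sect.\ I.2]{RV}). The auxiliary kernel $\kt$ is modelled on the kernels of the twist functors of \cite{ST}. No result from these papers is required.

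\begin{prop}\label{prop:orth}
For every nonzero sheaf $W$ on $X$ there is a splitting on $W^\perp$.
\end{prop}

\begin{proof}
Put $\kc:=(W\dual\boxtimes W)[2]$. Serre duality and adjunction along the diagonal give
\[
\Hom(\sod,\kc)\dual\iso\Hom(W\dual\boxtimes W,\sod)\iso\Hom(W\dual\otimes W,\so_X)\iso\Hom(W,W)\ne0.
\]
So there is a distinguished triangle
\[
\kt\mor{j}\sod\mor{u}\kc\longrightarrow\kt[1]
\]
with $u\ne0$. The map $u\comp(-)\colon\K=\Hom(\sod,\sod)\to\Hom(\sod,\kc)$ is injective, hence its Serre dual
\[
(-)\comp u\colon\Hom(\kc,\sod[2])\longrightarrow\Hom(\sod,\sod[2])
\]
is surjective. Thus $\alpha$ factors through $u$, and $\alpha\comp j=0$. By \eqref{eqn:tria}, there is $t\colon\kt\to\ke$ such that $q\comp t=j$.

If $A\in W^\perp$, the projection formula and flat base change give
\[
\FM{\kc}(A)\iso\rd\Hom(W,A)\otimes_\K W[2]=0,
\]
so that $\FM{j}(A)$ is invertible. Then $\sigma(A):=\FM{t}(A)\comp\FM{j}(A)^{-1}$ is a splitting.
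\end{proof}

\section{Stable sheaves and non-uniqueness}\label{sect:nonuniq}

In this section we assemble the splittings of Proposition \ref{prop:orth} into a splitting on $\Db(X)$, and deduce Theorem \ref{thm:main}.

The \emph{slope} of a nonzero sheaf $F$ is $\mu(F):=\deg(F)/\mathrm{rk}(F)$, read as $+\infty$ if $F$ is torsion. A \emph{stable sheaf} is either the structure sheaf $\so_x$ of a closed point, or a nonzero vector bundle whose nonzero proper subsheaves all have smaller slope. Recall that, if there is a nonzero morphism $S\to S'$ of stable sheaves, then either $\mu(S)<\mu(S')$ or $S\iso S'$, as one sees by looking at the slope of the image.

For a stable sheaf $S$, let $\cat{A}_S$ be the full subcategory of $\Coh(X)$ formed by the sheaves having a finite filtration with all quotients isomorphic to $S$. The following facts are well known. They go back to Atiyah \cite{A}, and the proof of (i) is a variant of the one in \cite[Sect.\ 2.3]{BBDG}.

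\begin{lem}\label{lem:stable}
The subcategories $\cat{A}_S$ have the following properties.
\begin{itemize}
\item[\rm (i)] Every indecomposable sheaf $F$ belongs to some $\cat{A}_S$.
\item[\rm (ii)] If $F\in\cat{A}_S$ and $G\in\cat{A}_{S'}$ satisfy $\Hom(F,G)\ne0$ and $\Hom(G,F)\ne0$, then $S\iso S'$.
\item[\rm (iii)] Each $\cat{A}_S$ is contained in $W^\perp$ for some nonzero sheaf $W$.
\end{itemize}
\end{lem}

\begin{proof}
(i) An indecomposable sheaf on a smooth curve is either supported at one point $x$, and then lies in $\cat{A}_{\so_x}$, or is a vector bundle. In the second case let $\mu$ be the largest slope of a nonzero subsheaf of $F$. A subsheaf $S$ of least rank among those of slope $\mu$ is stable. Let $F'$ be maximal among the subsheaves of $F$ lying in $\cat{A}_S$. As $\mu(F')=\mu$, all nonzero subsheaves of $F/F'$ have slope at most $\mu$, while all nonzero proper quotients of $S$ have slope greater than $\mu$. So a nonzero morphism $S\to F/F'$ would be injective, against the maximality of $F'$. It follows that $\Hom(F',F/F')=0$, and $\Ext^1(F/F',F')=0$ by Serre duality. Hence $F'$ is a nonzero direct summand of $F$, and $F=F'$.

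(ii) The filtrations of $F$ and $G$ show that $\Hom(S,S')\ne0$ and $\Hom(S',S)\ne0$. If $S\niso S'$, this gives the contradiction $\mu(S)<\mu(S')<\mu(S)$.

(iii) There is a stable sheaf $W\niso S$ with the same slope as $S$. Indeed, if $S=\so_x$, take $W=\so_y$ with $y\ne x$. If $S$ has rank $r>0$, choose $L\in\Pic^0(X)$ with $L^{\otimes r}\niso\so_X$, which is possible because $\Pic^0(X)$ is infinite and its $r$-torsion is finite. Then $W=S\otimes L$ works, as $\det W\niso\det S$. Now $\Hom(W,S)=0$ and $\Ext^1(W,S)\iso\Hom(S,W)\dual=0$. So $W^\perp$ contains $S$, and therefore $\cat{A}_S$.
\end{proof}

\begin{prop}\label{prop:iso}
The exact functors $\FM{\ke_0}$ and $\FM{\ke}$ are isomorphic.
\end{prop}

\begin{proof}
By Lemma \ref{lem:stable}(iii) and Proposition \ref{prop:orth}, we can fix a splitting $\sigma_S$ on $\cat{A}_S$ for each isomorphism class of stable sheaves $S$. By parts (i) and (ii) of the lemma, an indecomposable sheaf $F$ lies in $\cat{A}_S$ for exactly one such class. For $n\in\ZZ$ we put
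\[
\sigma(F[n]):=\sigma_S(F)[n]\colon F[n]\longrightarrow\FM{\ke}(F)[n]\iso\FM{\ke}(F[n]).
\]
This is a right inverse of $\FM{q}(F[n])$, because $\FM{q}$ is compatible with shifts.

We claim that $\sigma$ is natural on the full subcategory formed by these objects. Up to a shift, we have to show that
\[
\delta:=\FM{\ke}(f)\comp\sigma(F)-\sigma(G[n])\comp f
\]
vanishes for all indecomposable sheaves $F$, $G$ and all $f\colon F\to G[n]$. Since $\FM{q}(G[n])\comp\delta=f-f=0$, the triangle \eqref{eqn:triaA} for $A=G[n]$ shows that $\delta$ factors through $G[n+1]$. So we may assume that both $\Ext^n(F,G)$ and $\Ext^{n+1}(F,G)$ are nonzero. Then $n=0$, and $\Hom(G,F)\ne0$ by Serre duality. By Lemma \ref{lem:stable}(ii), $F$ and $G$ lie in the same $\cat{A}_S$, and $\delta=0$ because $\sigma_S$ is natural.

Every object of $\Db(X)$ is a finite direct sum of objects $F[n]$. Thus $\sigma$ extends uniquely, by additivity, to a splitting on $\Db(X)$, which is compatible with shifts by construction. We obtain a morphism of exact functors
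\[
(\sigma,\FM{i})\colon\FM{\ke_0}=\id\oplus\FM{\sod[1]}\longrightarrow\FM{\ke}.
\]
It is an isomorphism, because $\sigma(A)$ splits the triangle \eqref{eqn:triaA} for every $A$.
\end{proof}

Lemma \ref{lem:niso} and Proposition \ref{prop:iso} together prove Theorem \ref{thm:main}.

\end{document}
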